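\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{klemma}[theorem]{\sc Key-lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\newtheorem{coroll}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{\sc Definition}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathfrak{R}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Alg}{\mathscr{A}lg}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Z}{\mathbb{Z}}

\title{\sc $E_\infty$-monoidal cofibrant resolutions of dg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

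{\footnotesize
\begin{center}\parbox{4.5in}{{\sc Abstract.}
Let $k$ be a commutative ring. We construct a functorial cofibrant resolution $\R(A)$ of the $\Z$-graded dg algebras $A$ which are cofibrant as complexes over $k$. It is colax-monoidal, and symmetric up to a full coherent system of homotopies: the comparison maps $\R(\bigotimes A_j)\to\bigotimes\R(A_j)$ are parametrized by the Barratt-Eccles operad and obey the operad identities strictly.

The result is optimal in two respects. No larger class of dg algebras has a cofibrant resolution with natural comparison maps, and over no nonzero ring can a colax-monoidal cofibrant resolution be strictly symmetric. In particular, Shoikhet's theorem on colax-monoidal resolutions holds over $k$ if and only if $k$ is a finite product of fields. We also treat dg categories, and algebras over any Hopf operad over a field.}
\end{center}}

\section*{\sc Introduction}
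Section \ref{s01} contains the statements and compares them with earlier work. Two extensions are stated in Section \ref{s02}, and the proofs are outlined in Section \ref{s03}.

\subsection{\sc The Main Theorem}\label{s01}
Let $k$ be a commutative ring, $\Alg_k$ the category of $\Z$-graded unital associative dg algebras over $k$, and $\Alg_k^{\le0}$ the subcategory of $\Z_{\le 0}$-graded ones. A {\it resolution} on a full subcategory $\mathscr{A}\subset\Alg_k$ is a functor $Q\colon\mathscr{A}\to\Alg_k$ with natural quasi-isomorphisms $w_A\colon Q(A)\to A$. It is {\it cofibrant} if all $Q(A)$ are cofibrant dg algebras. When $\mathscr{A}$ is closed under $\otimes$, a {\it comparison map} for $Q$ is a natural map of dg algebras $\beta_{A,B}$ for which the triangle
\begin{equation}\label{triangle}
\xymatrix{
Q(A\otimes B)\ar[rr]^{\beta_{A,B}}\ar[rd]_{w_{A\otimes B}}&&Q(A)\otimes Q(B)\ar[ld]^{w_A\otimes w_B}\\
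&A\otimes B}
\end{equation}
commutes. The resolution is {\it colax-monoidal} if $\beta$ is coassociative, with counit $w_k$ (Definition \ref{defcolax}).

The main theorem of Shoikhet [Sh] states that, for a field $k$, there is a colax-monoidal cofibrant resolution on $\Alg_k^{\le0}$. This leaves two questions. For which rings, and which algebras, does such a resolution exist? And how far can it be made compatible with the symmetry $A\otimes B\simeq B\otimes A$? We answer both.

Call a dg algebra {\it $k$-cofibrant} if its underlying complex is cofibrant. Such algebras form a monoidal subcategory $\Alg_k^c$, which over a field is the whole of $\Alg_k$.

For a finite set $S$, let $\E(S)$ be the corresponding component of the Barratt-Eccles operad. It is the chain coalgebra of a contractible simplicial set whose vertices are the total orders on $S$. We say that a resolution is {\it $E_\infty$-colax} if it is equipped with natural maps of dg algebras
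$$
\beta_S\colon Q\Bigl(\bigotimes_{j\in S}A_j\Bigr)\longrightarrow\Bigl[\E(S),\ \bigotimes_{j\in S}Q(A_j)\Bigr]
$$
to the convolution algebras, strictly compatible with permutations, with the operad composition, and with $w$ (Definition \ref{defeinf}). The vertices of $\E$ then give a colax-monoidal structure. The edges of $\E(\{1,2\})$ give homotopies between $\beta_{A,B}$ and the transposed map $\beta_{B,A}$, and the remaining simplices give all higher coherences.

\begin{theorem}[Main Theorem]\label{main}
For any commutative ring $k$, there is a resolution $(\R,w)$ on $\Alg_k$ such that:
\begin{itemize}
\item[1.] $w_A$ is a surjective chain homotopy equivalence for every $A$, the algebra $\R(A)$ is cofibrant for every $A\in\Alg_k^c$, and $\R$ preserves $\Alg_k^{\le0}$;
\item[2.] $\R$ is colax-monoidal, and all the maps $\beta_{A,B}$ are chain homotopy equivalences;
\item[3.] this colax-monoidal structure extends to an $E_\infty$-colax structure.
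\end{itemize}
\end{theorem}

Neither the class $\Alg_k^c$ in item 1 nor the kind of symmetry in item 3 can be improved, whatever resolution is used.

\begin{theorem}\label{sharp}
Let $\mathscr{A}\subset\Alg_k$ be a full subcategory closed under $\otimes$, and let $(Q,w)$ be a resolution on $\mathscr{A}$.
\begin{itemize}
\item[(i)] Suppose that $\mathscr{A}\supset\Alg_k^c$ and that $Q$ has a comparison map, coassociative or not. Then every $w_A$ has a section in the category of complexes. If $Q$ is moreover cofibrant, then $\mathscr{A}=\Alg_k^c$.
\item[(ii)] Suppose that $k\ne0$, that $\mathscr{A}$ contains $k$ and $k\times k$, and that $Q$ is cofibrant. Then $Q$ cannot be made a symmetric colax-monoidal resolution.
\end{itemize}
\end{theorem}

Claim (ii) applies in particular to fields of characteristic $0$.

\begin{coroll}\label{rings}
For a commutative ring $k$, the following are equivalent:
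\begin{itemize}
\item[(a)] $k$ is a finite product of fields;
\item[(b)] $\Alg_k$ has an $E_\infty$-colax cofibrant resolution;
\item[(c)] $\Alg_k^{\le0}$ has a colax-monoidal cofibrant resolution;
\item[(d)] the category of algebras concentrated in degree $0$ has a cofibrant resolution with a comparison map.
\end{itemize}
\end{coroll}

The closest work after [Sh] that we know of is due to Le Grignou. By [LG], Proposition 9 and Corollary 2, the Boardman-Vogt construction on colored operads, formed with a Hopf segment, is colax-monoidal. By Berger and Moerdijk [BM], this construction is a cofibrant resolution of well-pointed $\Sigma$-cofibrant operads. Applied to operads with only unary operations, these results give colax-monoidal cofibrant resolutions of well-pointed dg algebras and dg categories, without bounds on the degrees. So the passage to the $\Z$-graded case, which was doubted in [Sh], is not claimed as new. What we add is the $E_\infty$-structure, the two obstructions, and Theorem \ref{operads} below. Well-pointedness is not needed here. An obstruction of another kind, to strict functoriality of tensor products of $A_\infty$-morphisms, is proven in [LM].

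\begin{remark}
We use no results of [Sh]. The argument there relies on the quasi-symmetry of the Alexander-Whitney map ([Sh], Section 4.5). With the unit object as the first and the last of its four arguments, this property would make that map symmetric, which it is not. The statement of the main theorem of [Sh] is nevertheless true, and is a special case of Theorem \ref{main}.
\end{remark}

\subsection{\sc Applications}\label{s02}
A colax-monoidal cofibrant resolution of pre-triangulated dg categories over a field was announced in [Sh], Theorem 0.2. Our construction gives the following stronger statement, in which cofibrancy refers to Tabuada's model structure [Tab].

\begin{theorem}\label{cats}
For any commutative ring $k$, the category of all small dg categories over $k$ has an $E_\infty$-colax resolution $(\R,w)$. The dg functors $w_A$ and $\beta_{A,B}$ are identities on objects and chain homotopy equivalences on complexes of morphisms. If all complexes $A(x,y)$ are cofibrant, then $\R(A)$ is cofibrant.
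\end{theorem}

The colax-monoidal part of the argument does not depend on associativity. By a {\it Hopf operad} we mean a dg operad $\mathscr{P}$ which is a counital comonoid for the aritywise tensor product. Then $\mathscr{P}$-algebras form a monoidal category under $\otimes_k$. Commutative, Poisson and Gerstenhaber algebras are examples.

\begin{theorem}\label{operads}
Let $\mathscr{P}$ be any Hopf operad over a field of any characteristic. Then the category of $\Z$-graded dg $\mathscr{P}$-algebras has a colax-monoidal cofibrant resolution, whose comparison maps are quasi-isomorphisms.
\end{theorem}

Here ``cofibrant'' means having the lifting property against surjective quasi-isomorphisms. We assume neither that $\mathscr{P}$ is $\Sigma$-cofibrant nor that its algebras form a model category.

\subsection{\sc Plan of the paper}\label{s03}
In Section 1 we define $\R(A)$ as the universal dg algebra over $A$ which contracts onto $A$ as a complex. Contractions and their tensor products were used by Munkholm [Mu] to compare the cobar-bar construction of a tensor product with the tensor product of cobar-bar constructions. The description of a cofibrant replacement as a universal contraction appears, for algebras over dg monads, in the work of Bourke and Garner [BG]. We borrow both ideas.

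A contraction is a module over the algebra $I$ of chains on the interval. In Section 2 we give a closed formula for a multiplicative coaction of $\E$ on $I$. Coactions of $\E$ on chains are due to Berger and Fresse [BF], and compatibility with the product of the interval is treated by Fresse and Guerra [FG]. Related $E_\infty$-structures on bar and cobar constructions are built in [F] and [MR]. We check the identities we need directly, including those in arity $0$.

Section 3 combines the two previous Sections into a proof of the Main Theorem. Section 4 proves Theorem \ref{sharp} and Corollary \ref{rings}, and Section 5 proves Theorems \ref{cats} and \ref{operads}. The definitions of convolution algebras, of the operad $\E$, and of the monoidal structures are collected in Appendix A.

\subsection{\sc Notations}\label{s04}
Differentials raise the degree by $1$, and the Koszul sign rule is in force. Except in Section 5, ``algebra'' means an object of $\Alg_k$. For a family $(M_j)_{j\in S}$ we write $M_S=\bigotimes_{j\in S}M_j$, with $M_\varnothing=k$.

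Complexes and algebras carry the projective model structures, whose acyclic fibrations are the surjective quasi-isomorphisms. We use the following standard facts ([Ho], Sections 2.3 and 4.2; [SchS], Theorem 4.1).
\begin{itemize}
\item Cofibrant complexes are closed under sums, shifts, tensor products and retracts. They are degreewise projective, and they include the bounded above complexes of projectives. A quasi-isomorphism between them is a chain homotopy equivalence.
\item A degreewise split injection with cofibrant cokernel is a cofibration of complexes.
\item A cofibrant algebra is $k$-cofibrant, and is a retract of an algebra whose underlying graded algebra is free on a set of generators.
\end{itemize}

\section{\sc The universal contraction}
\subsection{\sc Contractions}\label{s11}
Let $I$ be the algebra with basis $1,\pi,h$, where $|\pi|=0$, $|h|=-1$, and
\begin{equation}\label{relI}
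\pi^2=\pi,\qquad \pi h=h\pi=h^2=0,\qquad d\pi=0,\qquad dh=1-\pi .
\end{equation}

\begin{defn}
A {\it contraction} of an algebra $E$ onto an algebra $A$ consists of a map of algebras $p\colon E\to A$, a map of complexes $s\colon A\to E$, and a linear map $h\colon E\to E$ of degree $-1$, such that
\begin{equation}\label{contr}
ps=\id,\qquad dh+hd=\id-sp,\qquad ph=0,\qquad hs=0,\qquad h^2=0.
\end{equation}
Equivalently, $ps=\id$ and the complex $E$ is a dg $I$-module on which $\pi$ acts as $sp$. No compatibility of $s$ or $h$ with the products or the units is required.

A {\it morphism} from this contraction to a contraction $p'\colon E'\to A'$, {\it over} a map of algebras $f\colon A\to A'$, is an $I$-linear map of algebras $F\colon E\to E'$ with $p'F=fp$.
\end{defn}

A morphism also respects the sections: $Fs=F\pi s=\pi Fs=s'p'Fs=s'f$.

\subsection{\sc The construction}\label{s12}
Fix an algebra $A$. We define a graded module $V=\bigoplus_{n\ge0}V_n$ and put
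$$
\R(A)=\mathsf{T}(V)=V\oplus D,\qquad D=k\oplus V^{\otimes2}\oplus V^{\otimes3}\oplus\cdots,
$$
where $\mathsf{T}$ denotes the tensor algebra. The elements of $V_n$ have {\it weight} $n$, and weights add under multiplication.

The module $V_0$ is a copy of $A$, with elements written $s(a)$. The part $D_{n-1}$ of $D$ of weight $n-1$ involves only $V_0,\dots,V_{n-1}$. For $n\ge1$ we let $V_n$ be a shifted copy of $D_{n-1}$, with elements written $\langle x\rangle$, where $x\in D_{n-1}$ and $|\langle x\rangle|=|x|-1$.

Define a linear map $h$ and a map of graded algebras $w\colon\R(A)\to A$ by
$$
h|_V=0,\qquad h(x)=\langle x\rangle\ \ (x\in D),\qquad w(s(a))=a,\qquad w\langle x\rangle=0 .
$$
Finally, define a derivation $d$ on the generators by
\begin{equation}\label{diff}
d\,s(a)=s(da),\qquad d\langle x\rangle=x-sw(x)-h(dx).
\end{equation}
This is a recursion on the weight, since $x$ has smaller weight than $\langle x\rangle$. It shows also that $d$ does not increase the weight.

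\begin{lemma}\label{iscontr}
One has $d^2=0$, and $(w,s,h)$ is a contraction of $\R(A)$ onto $A$.
\end{lemma}
\begin{proof}
The identities $ws=\id$, $wh=0$, $hs=0$, $h^2=0$ hold by construction. By \eqref{diff}, $wd=dw$ on the generators, hence everywhere. So $\pi=sw$ commutes with $d$.

The identity $dh+hd=\id-\pi$ holds on $D$ by \eqref{diff}. On $s(a)$ both sides vanish. On $\langle x\rangle$ the left side is $h(x-swx-hdx)=\langle x\rangle$, and so is the right side.

Consequently $d^2h=d(\id-\pi-hd)=(\id-\pi-dh)d=hd^2$. The derivation $d^2$ vanishes on $V_0$, and $d^2\langle x\rangle=h(d^2x)$. By induction on the weight, it vanishes on all generators.
\end{proof}

\begin{prop}\label{univ}
Let $(p',s',h')$ be a contraction of $E$ onto $B$, and let $f\colon A\to B$ be a map of algebras. There is exactly one morphism of contractions $F\colon\R(A)\to E$ over $f$.
\end{prop}
\begin{proof}
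A morphism must satisfy $F(s(a))=s'f(a)$ and $F\langle x\rangle=h'F(x)$. These formulas define recursively a unique map of graded algebras $F$.

On the generators $p'F=fw$, because $p's'=\id$ and $p'h'=0$. Hence $p'F=fw$ everywhere, and $F\pi=s'fw=\pi F$. The identity $Fh=h'F$ holds on $D$ by definition, and on $V$ because $h's'=0$ and $h'h'=0$. Finally, $F$ commutes with $d$ on $V_0$, and by induction on the weight
$$
Fd\langle x\rangle=(\id-\pi-h'd)F(x)=dh'F(x)=dF\langle x\rangle .
$$
Thus $F$ is a morphism of contractions.
\end{proof}

For $f\colon A\to B$, let $\R(f)$ be the unique morphism $\R(A)\to\R(B)$ over $f$. Then $\R$ is a functor and $w$ is natural.

\subsection{\sc Cofibrancy}
\begin{lemma}\label{cof}
If $A$ is $k$-cofibrant, then $\R(A)$ is a cofibrant algebra.
\end{lemma}
\begin{proof}
Let $d_0$ be the part of $d$ which preserves the weight. It is a derivation, with $d_0s(a)=s(da)$ and $d_0\langle x\rangle=-h(d_0x)$. If $d_0$ preserves $V_0,\dots,V_{n-1}$, then it preserves $D_{n-1}$, and so $d_0\langle x\rangle=-\langle d_0x\rangle$ on $V_n$. By induction, $(V_n,d_0)$ is a direct sum of shifted tensor powers $A^{\otimes r}$, $r\ge0$. It is therefore a cofibrant complex.

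Put $\R_{-1}=k$ and $\R_n=\mathsf{T}(V_0\oplus\dots\oplus V_n)$. By \eqref{diff}, each $\R_n$ is a dg subalgebra and $\R_{n-1}\oplus V_n$ is a subcomplex. The inclusion
\begin{equation}\label{incl}
\R_{n-1}\to\R_{n-1}\oplus V_n
\end{equation}
is degreewise split with cokernel $(V_n,d_0)$, so it is a cofibration of complexes.

Let $X\to Y$ be an acyclic fibration of algebras, and let $g\colon\R(A)\to Y$ be a map of algebras. Suppose $g$ has been lifted to $X$ on $\R_{n-1}$. The lift extends along \eqref{incl} to a lift of $g$ as a map of complexes. The resulting map of graded algebras $\R_n\to X$ lifts $g$ and commutes with $d$, because it does so on generators. In the union over $n$ we get a lift of $g$.
\end{proof}

\section{\sc The interval and the Barratt-Eccles operad}
From here on we use the notations of Appendix A.

\subsection{\sc The coaction}
Let $S$ be a finite set. The algebra $I^S=\bigotimes_{j\in S}I$ is generated by elements $\pi_j,h_j$, $j\in S$. It is graded commutative. Every odd element has square zero, because every odd monomial contains some $h_j$. For a total order $\sigma$ on $S$, put
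\begin{equation}\label{hsigma}
\Pi_S=\prod_{j\in S}\pi_j,\qquad h_\sigma=\sum_{j\in S}\Bigl(\prod_{l<_\sigma j}\pi_l\Bigr)h_j .
\end{equation}
Then $\Pi_Sh_\sigma=0$, and the sum for $dh_\sigma$ telescopes to $1-\Pi_S$. For $S=\varnothing$ we have $\Pi_S=1$ and $h_\sigma=0$.

The element $h_\sigma$ is the usual homotopy on a tensor product of contractions taken in the order $\sigma$. The higher homotopies are products of these elements. Define linear maps $\eta_S,H_S\colon\E(S)\to I^S$ of degree $-1$ by
\begin{equation}\label{eta}
\eta_S(\sigma_0,\dots,\sigma_m)=h_{\sigma_0}h_{\sigma_1}\cdots h_{\sigma_m},\qquad
H_S(e)=(-1)^{|e|}\eta_S(e).
\end{equation}
They vanish on degenerate simplices, since $h_\sigma^2=0$.

\begin{lemma}\label{theta}
The assignment $\pi\mapsto\Pi_S\,\varepsilon$, $h\mapsto H_S$ defines a map of algebras
$$\theta_S\colon I\to[\E(S),I^S].$$
It is natural for bijections of $S$, and is the identity when $S$ has one element.
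\end{lemma}
\begin{proof}
We check the relations \eqref{relI}. The element $\Pi_S\varepsilon$ is a closed idempotent, and it annihilates $H_S$ on both sides because $\Pi_Sh_\sigma=0$. The value of $H_S^2$ on $(\sigma_0,\dots,\sigma_m)$ is a signed sum of the products $(h_{\sigma_0}\cdots h_{\sigma_r})(h_{\sigma_r}\cdots h_{\sigma_m})$, each of which is zero.

Next, $(dH_S)(e)=d(H_S(e))+H_S(de)$. On a vertex this equals $1-\Pi_S$. On a simplex $e=(\sigma_0,\dots,\sigma_m)$ with $m\ge1$ it vanishes, because
$$
d(\eta_S(e))=\sum_{r}(-1)^r(1-\Pi_S)\,h_{\sigma_0}\cdots\widehat{h_{\sigma_r}}\cdots h_{\sigma_m}=\eta_S(de).
$$
So $dH_S=1-\Pi_S\varepsilon$. The last sentence of the Lemma is immediate from \eqref{hsigma} and \eqref{eta}.
\end{proof}

\subsection{\sc Compatibility with the operad composition}
Let $i\in S$ and $S'=S\setminus\{i\}$. Let $T$ be a finite set, possibly empty, and $U=S'\sqcup T$. Write $I^S=I^{S'}\otimes I$.

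\begin{klemma}\label{key}
The maps of algebras $(\theta_T)_\sharp\,\theta_S$ and $(\circ_i)^*\theta_U$ from $I$ to $[\E(S)\otimes\E(T),I^U]$ are equal.
\end{klemma}
\begin{proof}
Both send $\pi$ to $\Pi_U\varepsilon$. To compare them on $h$, fix simplices $e=(\sigma_0,\dots,\sigma_m)$ of $\E(S)$ and $f=(\tau_0,\dots,\tau_n)$ of $\E(T)$. Put $y_b=h_{\tau_b}$, and expand
$$
\eta_S(e)=X_0+X_1\pi_i+X_2h_i,\qquad X_0,X_1,X_2\in I^{S'} .
$$
After cancelling the sign $(-1)^{m+n}$, the equality to be proven is
\begin{equation}\label{goal}
\eta_U(e\circ_if)=(X_0+X_1\Pi_T)\,\varepsilon(f)+X_2\,y_0y_1\cdots y_n .
\end{equation}
Let $\phi_b\colon I^S\to I^U$ be the map of algebras which fixes $I^{S'}$ and sends $\pi_i$ to $\Pi_T$ and $h_i$ to $y_b$. By \eqref{hsigma},
$$h_{\sigma_a\circ_i\tau_b}=\phi_b(h_{\sigma_a}).$$
For $n=0$ this gives $\eta_U(e\circ_if)=\phi_0(\eta_S(e))$, which is \eqref{goal}. This case covers $T=\varnothing$.

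Let $n\ge1$. Write $h_{\sigma_a}=u_a+v_ah_i$, where $u_a$ is the sum of the terms of \eqref{hsigma} with $j\ne i$, and $v_a=\prod_{l<_{\sigma_a}i}\pi_l$. Put
$$
x_a=\phi_0(h_{\sigma_a})=\phi_0(u_a)+v_ay_0,\qquad \delta_b=y_b-y_{b-1},\qquad Y=\delta_1\cdots\delta_n .
$$
Then $h_{\sigma_a\circ_i\tau_b}=x_a+v_a(\delta_1+\dots+\delta_b)$.

\smallskip
{\it Step 1: a single path.} Any odd elements $z_0,\dots,z_r$ of $I^U$ satisfy
\begin{equation}\label{differences}
z_0z_1\cdots z_r=z_0(z_1-z_0)\cdots(z_r-z_{r-1}).
\end{equation}
Apply this to the product of the $h_{\sigma_a\circ_i\tau_b}$ along a path $\gamma$ in \eqref{shuffle}. The paths correspond to the sequences $0\le a_1\le\dots\le a_n\le m$, where the $b$-th vertical step goes from $(a_b,b-1)$ to $(a_b,b)$. That step contributes the factor $v_{a_b}\delta_b$. A horizontal step from $(a-1,b)$ to $(a,b)$ contributes
$$x_a-x_{a-1}+(v_a-v_{a-1})(\delta_1+\dots+\delta_b).$$
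The last summand can be dropped, because each of $\delta_1,\dots,\delta_n$ already occurs as a factor. Moving the vertical factors to the right of the horizontal ones produces the sign $\sgn(\gamma)$, which cancels the sign in \eqref{shuffle}. Using \eqref{differences} again, we obtain
\begin{equation}\label{sumpaths}
\eta_U(e\circ_if)=\sum_{0\le a_1\le\dots\le a_n\le m}v_{a_1}\cdots v_{a_n}\;x_0\cdots x_m\,Y .
\end{equation}

{\it Step 2: the sum over paths.} We have $v_a\phi_0(u_a)Y=0$. Indeed, a term of $u_a$ with $j<_{\sigma_a}i$ contains $h_j$, which is killed by the factor $\pi_j$ of $v_a$. A term with $j>_{\sigma_a}i$ contains $\pi_i$, and $\phi_0(\pi_i)=\Pi_T$ kills $\delta_1$. As $v_a$ is idempotent, it follows that
$$v_ax_aY=v_ay_0Y.$$
So a summand of \eqref{sumpaths} in which two of the $a_b$ differ is a multiple of $y_0^2=0$. In the summand with $a_1=\dots=a_n=a$, we replace $v_ax_a$ by $v_ay_0$. Since $y_0^2=0$, we may then replace every other $x_c$ by $\phi_0(u_c)$. Therefore
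$$
\eta_U(e\circ_if)=\phi_0\Bigl(\sum_{a=0}^m u_0\cdots u_{a-1}(v_ah_i)u_{a+1}\cdots u_m\Bigr)Y .
$$
The sum in brackets is the part of $\eta_S(e)=\prod_a(u_a+v_ah_i)$ which contains $h_i$, that is, $X_2h_i$. Hence $\eta_U(e\circ_if)=X_2y_0Y=X_2y_0y_1\cdots y_n$, by \eqref{differences}. Since $\varepsilon(f)=0$, this is \eqref{goal}.
\end{proof}

\section{\sc Main theorem for $\Z$-graded dg algebras}
\subsection{\sc Tensor products of contractions}
\begin{lemma}\label{tensor}
Let $p_j\colon E_j\to A_j$, $j\in S$, be contractions, and let $\kappa\colon C\to\E(S)$ be a map of dg coalgebras. Let $I$ act on $[C,E_S]$ through $\kappa^*\theta_S\colon I\to[C,I^S]$. Then $[C,E_S]\to[C,A_S]$ is a contraction. It depends functorially on the given contractions.
\end{lemma}
\begin{proof}
The complex $E_S$ is a dg $I^S$-module, so $[C,E_S]$ is a dg $[C,I^S]$-module, and hence a dg $I$-module. Let $p$ and $s$ be the compositions with $\bigotimes p_j$ and with $\bigotimes s_j$. Then $p$ is a map of algebras and $ps=\id$. The element $\pi$ acts as $\Pi_S\varepsilon$, that is, by composition with $\bigotimes s_jp_j$, and this is $sp$. A tensor product of morphisms of contractions is an $I^S$-linear map of algebras, which gives the functoriality.
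\end{proof}

Given algebras $A_j$, $j\in S$, write $\R_S=\bigotimes_{j\in S}\R(A_j)$. Apply the Lemma with $\kappa=\id$. By Proposition \ref{univ}, there is a unique morphism of contractions
\begin{equation}\label{defbeta}
\beta_S\colon\R(A_S)\to[\E(S),\R_S]\qquad\text{over}\qquad \const\colon A_S\to[\E(S),A_S].
\end{equation}

\begin{prop}\label{einf}
The maps $\beta_S$ make $(\R,w)$ an $E_\infty$-colax resolution.
\end{prop}
\begin{proof}
We check the axioms of Definition \ref{defeinf}. Axiom (1) holds by \eqref{defbeta}.

In each naturality square of axiom (2), both compositions are morphisms of contractions out of $\R(A_S)$, over the same map of algebras. For maps $A_j\to B_j$ this follows from Lemma \ref{tensor}, and for bijections of $S$ from Lemma \ref{theta}. So the squares commute, by Proposition \ref{univ}. If $S$ has one element, then $\theta_S=\id$, and the identity has the property which defines $\beta_S$. This gives axiom (3).

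For axiom (4), we compare the maps of algebras
$$
F=(\beta_T)_\sharp\,\beta_S,\qquad G=(\circ_i)^*\beta_U
$$
from $\R(A_U)$ to $[\E(S)\otimes\E(T),\R_U]$. Give the target the contraction of Lemma \ref{tensor} with $\kappa=\circ_i$. By axiom (1), both $F$ and $G$ lie over the map $\const$. The map $G$ is $I$-linear, because $\beta_U$ is $I$-linear and $\circ_i$ is a map of coalgebras.

Now consider $F$. The $I$-linearity of $\beta_T$ says that $\beta_T(\xi y)=\theta_T(\xi)\beta_T(y)$ for $\xi\in I$. Since the map \eqref{iota} respects actions, it follows that
$$
(\beta_T)_\sharp(\lambda\varphi)=(\theta_T)_\sharp(\lambda)\,(\beta_T)_\sharp(\varphi)
$$
for $\lambda\in[\E(S),I^{S'}\otimes I]$ and $\varphi\in[\E(S),\R_{S'}\otimes\R(A_T)]$. Take $\lambda=\theta_S(\xi)$ and $\varphi=\beta_S(x)$. By Key-lemma \ref{key},
$$
F(\xi x)=\bigl((\theta_T)_\sharp\theta_S(\xi)\bigr)F(x)=\bigl((\circ_i)^*\theta_U(\xi)\bigr)F(x).
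$$
So $F$ is $I$-linear as well, and $F=G$ by Proposition \ref{univ}.
\end{proof}

\subsection{\sc Proof of Theorem \ref{main}}
Item 1 follows from Lemmas \ref{iscontr} and \ref{cof}, and from the fact that $V$ is $\Z_{\le0}$-graded when $A$ is. Proposition \ref{einf} gives the $E_\infty$-colax structure, and with it the underlying colax-monoidal structure (Section \ref{a3}). In the triangle \eqref{triangle}, the maps $w_{A\otimes B}$ and $w_A\otimes w_B$ are chain homotopy equivalences. Hence so is $\beta_{A,B}$. This proves items 2 and 3. \qed

\section{\sc Two obstructions}
\subsection{\sc Proof of Theorem \ref{sharp}, (i)}\label{s41}
The functor $Q$ is not assumed to be linear in any sense. We extract a linear section of $w_A$ by letting the second argument of $\beta$ run through square-zero extensions of $k$.

Let $k[t]$ be the polynomial algebra with $|t|=0$ and zero differential. It belongs to $\mathscr{A}$. Since $w$ is a quasi-isomorphism, we can fix a cocycle $\tilde t\in Q(k[t])^0$ with $w(\tilde t)=t$.

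Let $M$ be a bounded complex of free modules of finite rank, with dual $M^\vee$. The square-zero extension $B_M=k\oplus M^\vee$ belongs to $\mathscr{A}$. Fix $A\in\mathscr{A}$. A map of complexes $z\colon M\to A$ is the same as a cocycle of degree $0$ in $A\otimes M^\vee\subset A\otimes B_M$. So it defines a map of algebras $\hat z\colon k[t]\to A\otimes B_M$, $t\mapsto z$. Consider the cocycle
$$
(\id\otimes w_{B_M})\,\beta_{A,B_M}\,Q(\hat z)(\tilde t)\ \in\ Q(A)\otimes B_M=Q(A)\oplus\bigl(Q(A)\otimes M^\vee\bigr).
$$
Its second component is a map of complexes $\lambda(z)\colon M\to Q(A)$. We have
\begin{equation}\label{lambda}
w_A\circ\lambda(z)=z,\qquad \lambda(z\circ g)=\lambda(z)\circ g
\end{equation}
for any map $g\colon M'\to M$ of such complexes. The first identity follows from \eqref{triangle} and the naturality of $w$. The second is the naturality of $\beta$ and $w$ for the map of algebras $\id\oplus g^\vee\colon B_M\to B_{M'}$.

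Let $M_n$ be the complex with basis $x_n,dx_n$, where $|x_n|=n$. Maps from $M_n$ to a complex correspond to its elements of degree $n$. Thus $\lambda$ gives maps of sets $\lambda_n\colon A^n\to Q(A)^n$ with $w_A\lambda_n=\id$. We apply the second identity in \eqref{lambda} three times.
\begin{itemize}
\item For $g$ a scalar, it shows that $\lambda_n$ commutes with scalars.
\item Let $z=(a,a')\colon M_n\oplus M_n\to A$. The two inclusions of $M_n$ show that $\lambda(z)=(\lambda_n(a),\lambda_n(a'))$. The diagonal then gives $\lambda_n(a+a')=\lambda_n(a)+\lambda_n(a')$.
\item For $g\colon M_{n+1}\to M_n$, $x_{n+1}\mapsto dx_n$, it gives $\lambda_{n+1}(da)=d\lambda_n(a)$.
\end{itemize}
So the $\lambda_n$ form a section of $w_A$ in the category of complexes. If $Q(A)$ is a cofibrant algebra, it is a cofibrant complex, and so is its retract $A$. \qed

\medskip
{\it Proof of Corollary \ref{rings}.} Over a finite product of fields every complex is cofibrant, so (a)$\Rightarrow$(b) by Theorem \ref{main}. The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are restrictions.

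Assume (d). Let $N$ be any $k$-module, and let $A=k\oplus N$ be the square-zero extension. Carry out the construction of $\lambda$ for $M=k$ and $M=k\oplus k$, placed in degree $0$. It involves only algebras concentrated in degree $0$. The first two items above, with $k$ in place of $M_n$, give a linear section $A\to Q(A)^0$ of $w_A$. As $Q(A)^0$ is projective, so is $N$. Thus the commutative ring $k$ is semisimple, which is (a). \qed

\subsection{\sc Group-like elements}
An element $g$ of a dg coalgebra is {\it group-like} if $|g|=0$, $\Delta g=g\otimes g$ and $\varepsilon(g)=1$. It need not be closed. The next Lemma rests on the classical decomposition of a cocommutative coalgebra into irreducible components [Sw], which we recall in the proof.

\begin{lemma}\label{grouplike}
Let $K$ be an algebraically closed field, and let $K[X]$ be the coalgebra with a basis $X$ of group-like elements and zero differential. Let $C$ be a counital, coassociative and cocommutative $\Z$-graded dg coalgebra over $K$, and let $w\colon C\to K[X]$ be a quasi-isomorphism of dg coalgebras. Then each $x\in X$ is the image of exactly one closed group-like element of $C$.
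\end{lemma}
\begin{proof}
Every finite subset of $C$ lies in a finite-dimensional graded subcoalgebra $F_0$, and $F_0+dF_0$ is a dg subcoalgebra. So $C$ is the directed union of its finite-dimensional dg subcoalgebras $F$.

The dual $F^*$ is a graded commutative dg algebra. Every idempotent $c$ of degree $0$ in it is closed: multiplying $dc=2c\,dc$ by $c$ gives $c\,dc=0$, and so $dc=0$. Hence $F^*$ is a product of dg algebras $L$ in which $L^0$ is local, with residue field $K$. Homogeneous elements of nonzero degree are nilpotent. Therefore the residue map of $L^0$, extended by zero, is a map of graded algebras $L\to K$, and it is the only one.

Dually, $F=\bigoplus_gF_g$, where $g$ runs over the group-like elements of $F$, and $F_g$ is a dg subcoalgebra whose only group-like element is $g$. A map $u\colon F\to F'$ of such coalgebras sends $F_g$ to $F'_{u(g)}$. Indeed, the idempotent defining $F'_{u(g)}$ pulls back to an idempotent of the local ring $(F_g^*)^0$ with residue $1$, hence to $1$. Passing to the union, we get a decomposition of complexes
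$$
C=\bigoplus_gC_g,\qquad w(C_g)\subset K\,w(g).
$$

If $dg=0$, the class of $g$ in $H^\bullet(C_g)$ is nonzero, since $\varepsilon(g)=1$ and $\varepsilon d=0$.

Suppose $dg\ne0$, and let $F$ contain $g$. Choose $y\in F_g^*$ of degree $-1$ with $y(dg)\neq0$. Then $dy$ has nonzero residue, so it is invertible, and $d\bigl(y\,(dy)^{-1}\bigr)=1$. Hence $F_g^*$ is acyclic. So are $F_g$ and the union $C_g$.

Finally, $w$ induces an isomorphism $\bigoplus_{w(g)=x}H^\bullet(C_g)\simeq Kx$. Exactly one summand on the left is nonzero, so exactly one of these $g$ is closed.
\end{proof}

\subsection{\sc Proof of Theorem \ref{sharp}, (ii)}
Suppose that $Q$ is a symmetric colax-monoidal cofibrant resolution. Write $A=k\times k$ as $k[x]/(x^2-x)$. It is a cocommutative bialgebra in which $1$ and $x$ are group-like. Then $C=Q(A)$ is a cocommutative dg bialgebra, with coproduct $\beta_{A,A}\,Q(\Delta)$ and counit $w_k\,Q(\varepsilon)$. By \eqref{triangle}, $w\colon C\to A$ is a map of bialgebras.

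Both $C$ and $A$ are cofibrant complexes, so $w$ is a chain homotopy equivalence, and remains one after any change of scalars. Since $k\ne0$, there is a homomorphism from $k$ to an algebraically closed field $K$. Apply Lemma \ref{grouplike} to $C\otimes K\to A\otimes K$, and let $g$ be the closed group-like element over $x$. Then $g^2$ is a closed group-like element over $x^2=x$, so $g^2=g$. Also $g\ne0,1$, because $x\ne0,1$.

On the other hand, $C$ is a cofibrant algebra. So $C\otimes K$ embeds in a free associative $K$-algebra, and has no zero divisors. This contradicts $g(1-g)=0$. \qed

\section{\sc Dg categories and Hopf operads}
\subsection{\sc Proof of Theorem \ref{cats}}
For a dg category $E$ and a dg coalgebra $C$, let $[C,E]$ be the dg category with the objects of $E$, the complexes $[C,E(x,y)]$, and convolution as the composition. With this convention Definition \ref{defeinf} applies to dg categories.

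A contraction is now a dg functor $p\colon E\to A$ which is the identity on objects, together with maps $s$ and $h$ satisfying \eqref{contr} on each complex of morphisms. A morphism over $f$ is a dg functor $F$ with $p'F=fp$ which is $I$-linear on each complex of morphisms. In particular, $F$ agrees with $f$ on objects.

Let $A$ have the set of objects $O$. In Section \ref{s12}, take $V$ to be a graded quiver on $O$, and $\mathsf{T}(V)$ the free category on it. Thus $V^{\otimes r}$ is the quiver of composable strings of length $r$, and the summand $k$ of $D$ becomes the discrete linear category on $O$. The formulas and proofs of Lemma \ref{iscontr} and Proposition \ref{univ} remain as they stand, read on each complex of morphisms.

The complexes of morphisms of $\bigotimes E_j$ are tensor products of those of the $E_j$. So Lemma \ref{tensor} and Proposition \ref{einf} also hold with the same proofs. The dg functors $w_A$ and $\beta_S$ are identities on objects, and \eqref{triangle} shows again that $\beta_{A,B}$ is a chain homotopy equivalence on each complex of morphisms.

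The acyclic fibrations of [Tab] are the dg functors which are surjective on objects and are surjective quasi-isomorphisms on complexes of morphisms. To lift a dg functor from $\R(A)$ along one of them, first choose lifts of the objects. This defines the lift on the discrete category $\R_{-1}$. Each complex $(V_n(x,y),d_0)$ is a direct sum of shifted tensor products of complexes of morphisms of $A$, so it is cofibrant if these are. The induction of Lemma \ref{cof}, carried out for each pair $(x,y)$, completes the lift. \qed

\subsection{\sc Proof of Theorem \ref{operads}}
Define contractions of $\mathscr{P}$-algebras and their morphisms as in Section \ref{s11}.

{\it The universal contraction.} Fix a $\mathscr{P}$-algebra $A$. The contractions onto $A$, with the morphisms over $\id_A$, form a variety of many-sorted algebras. There is a sort for each pair $(n,a)$ with $a\in A^n$, interpreted as the fibre of $p\colon E^n\to A^n$ over $a$. The operations between the fibres are the linear operations, $d$, $h$, the homogeneous operations of $\mathscr{P}$, and the constants $s(a)$. All the axioms are equations. So there is an initial object $w\colon\R(A)\to A$, formed by the closed terms modulo the consequences of the equations.

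Let $(p,s,h)$ be a contraction of $E$ onto $B$, and let $f\colon A\to B$ be a map of $\mathscr{P}$-algebras. Then $A\times_BE$ contracts onto $A$, with section $a\mapsto(a,sf(a))$ and homotopy $(a,x)\mapsto(0,hx)$. Morphisms $\R(A)\to E$ over $f$ correspond to morphisms $\R(A)\to A\times_BE$ over $\id_A$. Hence Proposition \ref{univ} holds for $\mathscr{P}$-algebras, and $(\R,w)$ is a resolution.

{\it The colax-monoidal structure.} The tensor product of two contractions is the contraction
$$(p\otimes p',\ s\otimes s',\ h\otimes\id+sp\otimes h').$$
This operation is functorial and associative, and its unit is the identity contraction of $k$. Let $\beta_{A,B}$ be the unique morphism $\R(A\otimes B)\to\R(A)\otimes\R(B)$ over the identity. Note that $w_k$ is a morphism to the unit contraction. Naturality, coassociativity and counitality each compare two morphisms out of a universal contraction over the same map, so they hold. By \eqref{triangle}, $\beta_{A,B}$ is a quasi-isomorphism.

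{\it Cofibrancy.} Surjective quasi-isomorphisms are stable under pull-back. So it suffices to find a section for any such map of $\mathscr{P}$-algebras $q\colon E\to\R(A)$. Over a field, $E=\R(A)\oplus N$ as a complex, with $q$ the projection, and the acyclic complex $N$ has a contracting homotopy $h_N$ with $h_N^2=0$. Then $(wq,\ (s,0),\ h\oplus h_N)$ is a contraction of $E$ onto $A$, and $q$ is a morphism over $\id_A$. Let $F\colon\R(A)\to E$ be the morphism over $\id_A$. By uniqueness, $qF=\id$. \qed

\appendix
\section{\sc Diagrams}
\subsection{\sc Convolution}
For a counital dg coalgebra $C$ and a complex $M$, let $[C,M]$ be the complex of linear maps, with $d\varphi=d\circ\varphi-(-1)^{|\varphi|}\varphi\circ d$. A pairing $M_1\otimes M_2\to M_3$ induces the convolution pairing
$$
(\varphi\psi)(c)=\sum(-1)^{|\psi||c_{(1)}|}\varphi(c_{(1)})\,\psi(c_{(2)}).
$$
Thus $[C,-]$ takes algebras to algebras and modules to modules. A map of coalgebras $\kappa$ induces a map $\kappa^*$ which respects convolution. For an algebra $A$, we denote by $\const\colon A\to[C,A]$ the map of algebras $a\mapsto a\varepsilon$.

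There is a natural map of complexes
\begin{equation}\label{iota}
\iota\colon[C,\,N\otimes[C',M]]\to[C\otimes C',\,N\otimes M].
\end{equation}
If $\varphi(c)=\sum x\otimes\psi$, then $\iota(\varphi)(c\otimes c')=\sum x\otimes\psi(c')$. By the sign rule, $\iota$ respects the convolutions induced by any pairings in the variables $N$ and $M$. In particular it respects products and actions. For a map of algebras $g\colon M_0\to[C',M]$ and an algebra $N$, we get a map of algebras
$$
g_\sharp=\iota\circ[C,\id\otimes g]\colon\ [C,N\otimes M_0]\to[C\otimes C',N\otimes M].
$$

\subsection{\sc The Barratt-Eccles operad}
See [BF], Section 1.1. For a finite set $S$, the complex $\E(S)$ is spanned in degree $-m$ by the sequences $(\sigma_0,\dots,\sigma_m)$ of total orders on $S$, modulo those with two equal neighbours. The differential and the coproduct are
\begin{align*}
d(\sigma_0,\dots,\sigma_m)&=\sum_r(-1)^r(\sigma_0,\dots,\widehat{\sigma_r},\dots,\sigma_m)\qquad(m\ge1),\\
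\Delta(\sigma_0,\dots,\sigma_m)&=\sum_r(\sigma_0,\dots,\sigma_r)\otimes(\sigma_r,\dots,\sigma_m).
\end{align*}
The counit $\varepsilon$ equals $1$ on vertices and $0$ on other simplices, and is a quasi-isomorphism. If $S$ has at most one element, then $\E(S)=k$.

Let $i\in S$, $S'=S\setminus\{i\}$ and $U=S'\sqcup T$. For orders $\sigma$ on $S$ and $\tau$ on $T$, the order $\sigma\circ_i\tau$ on $U$ is obtained by inserting $T$ in place of $i$. The composition $\circ_i\colon\E(S)\otimes\E(T)\to\E(U)$ is
\begin{equation}\label{shuffle}
(\sigma_0,\dots,\sigma_m)\circ_i(\tau_0,\dots,\tau_n)=\sum_\gamma\sgn(\gamma)\,(\sigma_a\circ_i\tau_b)_{(a,b)\in\gamma}.
\end{equation}
Here $\gamma$ runs over the paths from $(0,0)$ to $(m,n)$ with horizontal steps $(1,0)$ and vertical steps $(0,1)$. The sign $\sgn(\gamma)$ is that of the shuffle which moves all vertical steps after all horizontal ones. The map $\circ_i$ is a map of dg coalgebras, because the shuffle map is a map of Alexander-Whitney coalgebras ([EM], Section 17).

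\subsection{\sc Colax-monoidal and $E_\infty$-colax resolutions}\label{a3}
Let $(Q,w)$ be a resolution on a full subcategory which contains $k$ and is closed under $\otimes$. We suppress the associativity and unit isomorphisms.

\begin{defn}\label{defcolax}
A comparison map $\beta$ makes $Q$ a {\it colax-monoidal resolution} if
\begin{gather*}
(\beta_{A,B}\otimes\id)\,\beta_{A\otimes B,C}=(\id\otimes\beta_{B,C})\,\beta_{A,B\otimes C},\\
(w_k\otimes\id)\,\beta_{k,A}=\id=(\id\otimes w_k)\,\beta_{A,k}.
\end{gather*}
It is {\it symmetric} if also $\rho\,\beta_{A,B}=\beta_{B,A}\,Q(\rho)$, where $\rho$ transposes the two factors.
\end{defn}

\begin{defn}\label{defeinf}
Write $Q_S=\bigotimes_{j\in S}Q(A_j)$. An {\it $E_\infty$-colax structure} on $(Q,w)$ consists of maps of algebras $\beta_S\colon Q(A_S)\to[\E(S),Q_S]$, one for each finite family $(A_j)_{j\in S}$, including the empty one, such that:
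\begin{itemize}
\item[(1)] $[\E(S),\bigotimes w_{A_j}]\circ\beta_S=\const\circ w_{A_S}$;
\item[(2)] $\beta_S$ is natural for maps of the algebras $A_j$ and for bijections of the indexing sets;
\item[(3)] $\beta_S=\id$ if $S$ has one element;
\item[(4)] for $i\in S$, $U=S'\sqcup T$, a family $(A_j)_{j\in U}$, and $A_i=A_T$, the following square commutes:
$$
\xymatrix@C=3.5em{
Q(A_U)\ar[r]^-{\beta_S}\ar[d]_{\beta_U}&[\E(S),\,Q_{S'}\otimes Q(A_T)]\ar[d]^{(\beta_T)_\sharp}\\
[\E(U),Q_U]\ar[r]^-{(\circ_i)^*}&[\E(S)\otimes\E(T),\,Q_U]}
$$
\end{itemize}
\end{defn}

A vertex of $\E(S)$ is group-like, so evaluation at it is a map of algebras. Let $\beta_{A,B}$ be the value of $\beta_{\{1,2\}}$ at the order $1<2$. By (1) and (2) it is a comparison map, and $\beta_\varnothing=w_k$. By (4), both sides of the coassociativity identity equal the value of $\beta_{\{1,2,3\}}$ at $1<2<3$. Axioms (3) and (4), with $T=\varnothing$, give the counit identities. This is the {\it underlying} colax-monoidal structure.

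\begin{thebibliography}{SchS}
\bibitem[BF]{BF} C.~Berger, B.~Fresse, Combinatorial operad actions on cochains, {\it Math. Proc. Cambridge Philos. Soc.} 137 (2004); arXiv:math/0109158.
\bibitem[BM]{BM} C.~Berger, I.~Moerdijk, The Boardman-Vogt resolution of operads in monoidal model categories, {\it Topology} 45 (2006); arXiv:math/0502155.
\bibitem[BG]{BG} J.~Bourke, R.~Garner, Algebraic weak factorisation systems II: categories of weak maps, {\it J. Pure Appl. Algebra} 220 (2016); arXiv:1412.6560.
\bibitem[EM]{EM} S.~Eilenberg, J.~C.~Moore, Homology and fibrations I, {\it Comment. Math. Helv.} 40 (1966).
\bibitem[F]{F} B.~Fresse, The bar construction of an algebra as an E-infinite Hopf algebra, arXiv:math/0303027.
\bibitem[FG]{FG} B.~Fresse, L.~Guerra, On a notion of homotopy Segal $E_\infty$-Hopf cooperad, arXiv:2011.11333.
\bibitem[Ho]{Ho} M.~Hovey, {\it Model categories}, Amer. Math. Soc., 1999.
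\bibitem[LM]{LM} G.~Laplante-Anfossi, T.~Mazuir, The diagonal of the multiplihedra and the tensor product of $A_\infty$-morphisms, arXiv:2206.05566.
\bibitem[LG]{LG} B.~Le Grignou, Mapping coalgebras II: Operads, arXiv:2208.14395.
\bibitem[MR]{MR} A.~M.~Medina-Mardones, M.~Rivera, Adams' cobar construction as a monoidal $E_\infty$-coalgebra model of the based loop space, arXiv:2108.02790.
\bibitem[Mu]{Mu} H.~J.~Munkholm, The Eilenberg-Moore spectral sequence and strongly homotopy multiplicative maps, {\it J. Pure Appl. Algebra} 5 (1974).
\bibitem[SchS]{SchS} S.~Schwede, B.~Shipley, Algebras and modules in monoidal model categories, {\it Proc. London Math. Soc.} 80 (2000).
\bibitem[Sh]{Sh} B.~Shoikhet, Monoidal cofibrant resolutions of dg algebras, arXiv:1112.2360.
\bibitem[Sw]{Sw} M.~E.~Sweedler, {\it Hopf algebras}, Benjamin, 1969.
\bibitem[Tab]{Tab} G.~Tabuada, Une structure de cat\'egorie de mod\`eles de Quillen sur la cat\'egorie des dg-cat\'egories, {\it C. R. Math. Acad. Sci. Paris} 340 (2005).
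\end{thebibliography}

\end{document}
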